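\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tg}{\tilde g}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ch}{ch}

\title[Global Prym-Torelli in arbitrary degree]{Global Prym-Torelli for coverings of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

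\begin{abstract}
We prove that a curve of genus at least $5eg+8$ is determined by any abelian subvariety of codimension $g$ and exponent $e$ of its Jacobian, endowed with the induced polarization. We deduce that a primitive covering of degree $d$ of a curve of genus $g>0$ is determined by its Prym variety if the ramification has degree at least $(8g+2)d+14$. We also deduce that the Prym variety determines the covering curve for every covering, \'etale or not, which dominates the mod $4$ homology covering of a curve of genus at least $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:D\lra C$ be a morphism of degree $d\ge 2$ between smooth irreducible complex projective curves. Let $g>0$ be the genus of $C$ and let $r\ge 0$ be the degree of the ramification divisor. The Prym variety $P(\pi)$ is the identity component of the kernel of the norm map $\Nm_\pi:JD\lra JC$. It has codimension $g$ in $JD$, and the theta divisor induces a polarization $\Xi$ on it. If $\cR_{g,d,r}$ is the set of isomorphism classes of these coverings, with no condition on the monodromy, the Prym map $\cP_{g,d,r}$ is defined on $\cR_{g,d,r}$ by
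\[
\cP_{g,d,r}(\pi)=[(P(\pi),\Xi)].
\]
The global Prym-Torelli problem asks which coverings are determined by their image.

For $d=2$ the tetragonal construction gives different coverings with the same Prym variety when $r=0$ or $r=4$ (see \cite{do}, \cite{nr}). On the other hand $\cP_{g,2,r}$ is injective for $r\ge 6$, by work of Ikeda for $g=1$ (\cite{ik}) and of Naranjo and Ortega for all $g$ (\cite{no2}). In higher degree most of the results concern cyclic coverings. Their Prym maps are generically finite in most cases (\cite{lo}). Bor\'owka and Shatsila prove generic injectivity for \'etale cyclic coverings with $g\ge 7$ and raise the question of global injectivity (\cite{bs}). Global theorems are known for \'etale cyclic coverings of hyperelliptic curves (see \cite{sh} and the references therein). These reconstructions rely on the action of the Galois group on $P(\pi)$, and we are not aware of a global result in the literature for non-Galois coverings of arbitrary degree.

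We obtain such a result under a bound on $r$ which is linear in $d$. Recall that $\pi$ is \emph{primitive} if it is not the composition of two coverings of degree at least $2$. This holds, for instance, if $d$ is prime or if the monodromy group is the symmetric group.

\begin{thm}\label{main_primitive}
Assume that $r\ge (8g+2)d+14$. Then a primitive covering in $\cR_{g,d,r}$ is the only element of its fiber under $\cP_{g,d,r}$. In particular, $\cP_{g,d,r}$ is injective if $d$ is prime.
\end{thm}

Primitivity cannot be dropped, no matter how large $r$ is (Proposition \ref{example}). The curve $D$, however, can be recovered without it, and in a more general setting. The \emph{exponent} of a polarization of type $(d_1,\ldots,d_p)$ is the integer $d_p$. For the Prym variety of a covering of degree $d$ it divides $d$.

\begin{thm}\label{main_curve}
Let $P\subset JD$ and $P'\subset JD'$ be abelian subvarieties of codimension $g>0$ which are isomorphic as polarized abelian varieties, and let $e$ be the exponent of their polarization. If
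\[
g(D)\ge 5eg+8,
\]
then $D\cong D'$.
\end{thm}

Since this bound is linear in $e$, it also applies to many \'etale coverings, for which $g(D)$ grows only linearly with $d$. Let $C_4\lra C$ be the \'etale Galois covering with group $H_1(C,\mathbb Z/4\mathbb Z)$.

\begin{cor}\label{main_etale}
Let $g\ge 2$ and $r\ge 0$, and assume that $[\pi:D\lra C]\in\cR_{g,d,r}$ factors through $C_4$. Then the fiber of $\cP_{g,d,r}$ through $\pi$ is finite, and all its elements have covering curve isomorphic to $D$.
\end{cor}

Observe that any covering of $C$ satisfies this hypothesis after replacing $D$ by an \'etale covering of degree at most $4^{2g}$. We do not claim that our bounds are optimal. For $d=2$ the bound of \cite{no2} is better and does not depend on $g$.

We work with the base locus of $|\Xi|$, which was used to reconstruct double coverings in \cite{no1} and \cite{no2}. There the base locus is computed explicitly and Martens' extended Torelli theorem (\cite{mar}) is applied to it. The computation depends on the fact that semistable bundles of rank two have theta divisors, and this fails in higher rank (\cite{ra}). More generally, describing the base locus amounts to finding all the translates of a given abelian subvariety inside the theta divisor of $JD$, a problem which is understood only in extremal cases (\cite{ah}, \cite{df}, \cite{cmp}). Our proof does not need such a description. We use the tangent cones at base points to transport a pencil of minimal degree from $D'$ to $D$. This places a sum of many copies of $D'$ inside a Brill-Noether locus of $D$ of only slightly larger dimension, and we show that this forces the two curves to coincide.

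In section $2$ we study the tangent cones along the base locus and we prove a rigidity statement for sums of curves in Brill-Noether loci. Section $3$ contains the proofs of Theorem \ref{main_curve} and Corollary \ref{main_etale}. In section $4$ we recover a primitive covering by means of Bogomolov's inequality, which gives Theorem \ref{main_primitive}, and we construct the imprimitive counterexamples.

\section{Preliminaries}

\subsection{Complementary abelian subvarieties}\label{setup}

We refer to \cite[Chapters 5, 11 and 12]{bl} for the following facts. Let $D$ be a curve of genus $\tg$. We identify $JD$ with its dual by means of the principal polarization $\theta$. A class $\eta\in\NS(JD)$ corresponds to a symmetric endomorphism of $JD$. Its eigenvalues on $T_0JD$ are those of the Hermitian form of $\eta$ with respect to that of $\theta$. They are the roots of a monic polynomial with integer coefficients, and their sum is the degree of $\eta$ on the Abel-Jacobi curve.

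Let $\iota:P\hookrightarrow JD$ be an abelian subvariety of codimension $g>0$, with polarization $\Xi=\iota^*\theta$ of exponent $e$. We put
\[
A:=P^\vee,\qquad a:=\iota^\vee:JD\lra A,\qquad m:=eg.
\]
The kernel $B$ of $a$ is the complementary abelian subvariety of $P$, and $a\circ\iota$ is the polarization map $\lambda_\Xi$. The kernels of the polarization maps of $P$ and of $B$ are both equal to $P\cap B$. In particular $\theta|_B$ also has exponent $e$.

We fix $x_0\in D$ and we define $\alpha:D\lra A$ by $\alpha(x)=a(\cO_D(x-x_0))$. The pull-back $\alpha^*$ identifies $H^0(A,\Omega^1_A)$ with the annihilator
\[
V\subset H^0(D,\omega_D)
\]
of $T_0B\subset H^1(D,\cO_D)$. We say that an irreducible curve in an abelian variety \emph{generates} the smallest abelian subvariety having a translate that contains it.

\begin{lem}\label{translate}
There exists $N\in\Pic^m(D)$ such that $h^0(N\otimes b)>0$ for all $b\in B$. Moreover $\gon(D)\le 2m$.
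\end{lem}

\begin{proof}
Let $\lambda_B:B\lra B^\vee$ be the polarization map. Then $e\lambda_B^{-1}$ is the polarization map of an ample line bundle $M$ on $B^\vee=JD/P$. The pull-back of $M$ to $JD$ corresponds to $e$ times the orthogonal projector onto $T_0B$. Hence, if $\beta:D\lra B^\vee$ is the natural map, $N:=\beta^*M$ has degree $eg$. The bundles $N\otimes b$ are the pull-backs of the translates of $M$. A general translate of a divisor in $|M|$ does not contain $\beta(D)$, so $N\otimes b$ is effective for general $b$, and then for all $b$.

For the second assertion we argue as in \cite{ah}. Choose $Z_b\in|N\otimes b|$ for every $b$. The divisors $Z_b$ are pairwise distinct, so the divisors $Z_b+Z_{b^{-1}}\in|N^{\otimes 2}|$ cannot all be equal. Thus $h^0(N^{\otimes 2})\ge 2$.
\end{proof}

We call a line bundle $M$ on $D$, of any degree, \emph{$B$-minimal} if $h^0(M)\le h^0(M\otimes b)$ for all $b\in B$. The $B$-minimal bundles form a dense open subset of each coset of $B$.

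\begin{lem}\label{minimal}
Let $M$ be $B$-minimal.
\begin{enumerate}
\item[a)] If $s\in H^0(M)$ and $t\in H^0(\omega_D\otimes M^{-1})$, then $st\in V$.
\item[b)] If $\deg M\le \tg-1$ and $\Delta$ is a general effective divisor of degree $\tg-1-\deg M$, then $M(\Delta)$ is $B$-minimal.
\end{enumerate}
\end{lem}

\begin{proof}
The function $h^0(M\otimes b)$ is constant near the origin of $B$, so $s$ extends to the nearby bundles $M\otimes b$. Hence $\xi\cup s=0$ for all $\xi\in T_0B$, and a) follows by Serre duality. For b), note that $h^1(M)=h^0(M)+\deg\Delta$. Therefore $\Delta$ imposes independent conditions on $H^0(\omega_D\otimes M^{-1})$, and
\[
h^0(M(\Delta))=h^0(M)\le h^0(M\otimes b)\le h^0(M(\Delta)\otimes b).\qedhere
\]
\end{proof}

\subsection{Tangent cones along the base locus}

For $L\in\Pic^{\tg-1}(D)$ we set
\[
\Theta_L:=\{M\in JD\mid h^0(L\otimes M)>0\},\qquad \cL_L:=\cO_{JD}(\Theta_L)|_P.
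\]
We have
\begin{equation}\label{equivariance}
\cL_{L\otimes M}\cong\cL_L\otimes a(M)\qquad\text{for all } M\in JD.
\end{equation}
So, given a line bundle $\cL$ on $P$ of class $\Xi$, the bundles $L$ with $\cL_L\cong\cL$ form a coset of $B$. We say that they \emph{lie over} $\cL$.

A vector $\xi\in H^1(D,\cO_D)$ defines a bilinear form on two spaces of the same dimension:
\[
Q_L(\xi):H^0(L)\times H^0(\omega_D\otimes L^{-1})\lra\mathbb C,\qquad (s,t)\mapsto\langle\xi,st\rangle .
\]
By the Riemann-Kempf singularity theorem (\cite[Chapter VI]{acgh}), $\Theta_L$ has multiplicity $h^0(L)$ at the origin, and the initial form of its equation is $\det Q_L$, up to a nonzero scalar.

For $u\in D$, let $\xi_u\in H^1(D,\cO_D)=H^0(D,\omega_D)^\vee$ be the evaluation at $u$ in some local coordinate. With compatible trivializations,
\begin{equation}\label{rankone}
Q_L(\xi_u)(s,t)=s(u)\,t(u).
\end{equation}
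The next lemma is a known property of $1$-generic matrices (compare \cite{ei}).

\begin{lem}\label{corank}
The multiplicity of the polynomial $\det Q_L$ at $\xi$ equals the corank of $Q_L(\xi)$.
\end{lem}

\begin{proof}
Let $S_0$ and $T_0$ be the left and right kernels of $Q_L(\xi)$, and let $c$ be their dimension. As a polynomial in $\xi'$, the determinant $\det Q_L(\xi+\xi')$ has no terms of degree less than $c$. Its part of degree $c$ is a nonzero multiple of the determinant of $Q_L(\xi')$ on $S_0\times T_0$. Take $\xi'=\xi_{u_1}+\dots+\xi_{u_c}$ with the $u_i$ general. By \eqref{rankone} this last determinant is the product of the determinants of the evaluation maps of $S_0$ and $T_0$ at the $u_i$, so it is not zero.
\end{proof}

If $L$ is $B$-minimal, Lemma \ref{minimal} a) shows that $Q_L(\xi)$ depends only on the image of $\xi$ in $T_0A$. We then regard $Q_L$ as a function on $T_0A$, and we identify $T_0P$ with $T_0A$ by the differential of $\lambda_\Xi$.

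We now define two invariants which depend only on $(P,\Xi)$. Let $\cL$ be a line bundle of class $\Xi$ and let $h(\cL)$ be the least order of vanishing at the origin of a section of $\cL$. For $\xi\in T_0A$, let $\kappa(\cL,\xi)$ be the least multiplicity at $\xi$ of the initial form of a section of order $h(\cL)$.

\begin{prop}\label{intrinsic}
We have $h(\cL)=h^0(L)$ for every $B$-minimal $L$ lying over $\cL$, and $\kappa(\cL,\xi)$ is the minimum of the coranks of $Q_L(\xi)$ over all these $L$.
\end{prop}

\begin{proof}
For every $L$ over $\cL$, the equation of $\Theta_L$ restricts to a section $\vartheta_L\in H^0(P,\cL)$, defined up to a scalar. Since $P+B=JD$, these sections are not all zero. Translation by $b\in P\cap B$ takes $\vartheta_L$ to $\vartheta_{L\otimes b}$, so their span is invariant under the theta group of $\cL$. This group acts irreducibly on $H^0(P,\cL)$ (\cite[Section 6.4]{bl}). Hence the $\vartheta_L$ span $H^0(P,\cL)$.

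Let $h$ be the minimum of $h^0(L)$ on the coset. If $L$ is not $B$-minimal, $\vartheta_L$ vanishes to order greater than $h$. If $L$ is $B$-minimal, $\det Q_L$ is a nonzero polynomial on $T_0A$, so its restriction to $T_0P$ is nonzero and is the initial form of $\vartheta_L$. Thus $h(\cL)=h$, and the parts of degree $h$ of the sections of $\cL$ form the linear span of these determinants. We conclude by Lemma \ref{corank}.
\end{proof}

We will convert the degeneracy of $Q_L$ into the existence of sections as follows.

\begin{lem}\label{matroid}
Let $\psi:D\lra\PP^1$ be a finite morphism, let $H=\psi^*\cO_{\PP^1}(1)$, and let $L\in\Pic^{\tg-1}(D)$ and $j\ge 1$. Assume that, for general $z_1,\ldots,z_j\in\PP^1$, the form $Q_L(\xi)$ is degenerate for all $\xi$ in the span of the vectors $\xi_u$ with $u\in R:=\psi^{-1}\{z_1,\ldots,z_j\}$. Then
\[
h^0(L\otimes H^{-j})>0\qquad\text{or}\qquad h^0(\omega_D\otimes L^{-1}\otimes H^{-j})>0.
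\]
\end{lem}

\begin{proof}
Put $h=h^0(L)$. For $I\subset R$, let $\rho_1(I)$ and $\rho_2(I)$ be the number of conditions imposed by $I$ on $H^0(L)$ and on $H^0(\omega_D\otimes L^{-1})$. There is no $I$ with $|I|=\rho_1(I)=\rho_2(I)=h$, since otherwise $Q_L(\sum_{u\in I}\xi_u)$ would be nondegenerate. Edmonds' matroid intersection theorem (\cite{ed}) states that the largest cardinality of a set $I$ with $|I|=\rho_1(I)=\rho_2(I)$ is the minimum of the function
\[
\rho(I):=\rho_1(I)+\rho_2(R\setminus I).
\]
So this minimum is less than $h$. Since $\rho(I\cup I')+\rho(I\cap I')\le\rho(I)+\rho(I')$, the intersection $I_0$ of all the subsets where the minimum is attained also attains it.

Let the divisor $z_1+\dots+z_j$ vary in a dense open subset of $\Sym^j\PP^1$. If this subset is small enough, the sets $R$ form a finite \'etale covering of it, and the functions $\rho_1,\rho_2$ are locally constant. The total space is open in $D\times\Sym^{j-1}\PP^1$, hence connected. So the monodromy acts transitively on $R$ and preserves $I_0$, which forces $I_0=R$ or $I_0=\emptyset$. Therefore $\rho_1(R)<h$ or $\rho_2(R)<h$. As $R\in|H^j|$, this is the assertion.
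\end{proof}

\subsection{Sums of curves in Brill-Noether loci}

Martens' extended Torelli theorem (\cite{mar}) recovers $D$ from $W_n(D)$. We need to recognize $D$ when a sum of $n$ copies of a curve is only contained in $W_{n+m}(D)$. We will use Martens' inequality: if $s\ge 0$ and $\tg-\delta+s>0$, then
\begin{equation}\label{martens}
\dim W^s_\delta(D)\le\delta-2s
\end{equation}
whenever this locus is not empty (see \cite[Chapter IV, Section 5]{acgh}; the case $\delta\ge\tg$ follows by Serre duality).

\begin{prop}\label{sums}
Let $n$ be an integer with $2m+5\le n\le\tg-2m-3$. Let $\Gamma$ be a smooth irreducible projective curve and let $\gamma:\Gamma\lra JD$ be a morphism whose image generates an abelian subvariety of dimension at least $n$. Assume that $M\in\Pic^{n+m}(D)$ satisfies
\[
h^0(M\otimes\gamma(x_1)\otimes\dots\otimes\gamma(x_n))>0\qquad\text{for all } x\in\Gamma^n.
\]
Then there is a nonconstant morphism $f:\Gamma\lra D$ such that
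\begin{equation}\label{residual}
h^0\Big(M\otimes\bigotimes_{i=1}^n\gamma(x_i)(-f(x_i))\Big)>0\qquad\text{for all } x\in\Gamma^n.
\end{equation}
\end{prop}

\begin{proof}
After subtracting from $M$ a suitable number of general points, the bundles in the hypothesis are still effective, they have degree at most $n+m$, and the general one has a unique effective divisor $\Delta(x)$. Choose a dense open subset $U\subset\Gamma^n$, invariant under the symmetric group $\mathfrak S_n$, on which $\Delta(x)$ is unique and such that
\[
\Sigma:=\{(x,u)\in U\times D\mid u\in\Delta(x)\},
\]
with its reduced structure, is finite and \'etale over $U$. Locally in the analytic topology we write
\[
\Delta(x)=\sum_\lambda m_\lambda u_\lambda(x),
\]
where $\lambda$ runs over the sheets of $\Sigma$. We use local coordinates on $\Gamma$ and $D$, and we put $\partial_i=\partial/\partial x_i$. The tangent vectors to $\gamma$ at $n$ general points are independent, so the matrix $(\partial_iu_\lambda)$ has rank $n$ at a general $x$.

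Let $\sigma_\lambda\subset\{1,\ldots,n\}$ be the set of indices $i$ such that $\partial_iu_\lambda$ is not identically zero. It depends only on the component of $\Sigma$ containing the sheet. The group $\mathfrak S_n$ acts on $\Sigma$, so the number of sheets with $\sigma_\lambda$ equal to a given set depends only on the cardinality of that set. There are at most $n+m$ sheets, and $n+m<2n\le\binom n2$. Hence
\[
|\sigma_\lambda|\in\{0,1,n-1,n\},
\]
and each set of cardinality $1$ or $n-1$ occurs at most once.

We claim that the cardinality $1$ occurs. Assume that it does not. Let $E(x)$ be the reduced sum of the nonconstant points $u_\lambda(x)$, and let $\nu\le n+m$ be its degree. Take $\omega\in H^0(D,\omega_D)$ and write $\omega=w_\lambda(u)\,du$ near $u_\lambda$. By Abel's theorem the function
\[
\sum_\lambda m_\lambda\,w_\lambda(u_\lambda)\,\partial_1u_\lambda
\]
is the coefficient of $\gamma^*\omega$ at $x_1$, so it depends only on $x_1$. Differentiating again, as in the classical theory of translation manifolds, we get for $i=2,\ldots,n$
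\begin{equation}\label{second}
\sum_\lambda m_\lambda\big(w_\lambda'(u_\lambda)\,\partial_1u_\lambda\,\partial_iu_\lambda+w_\lambda(u_\lambda)\,\partial_1\partial_iu_\lambda\big)=0.
\end{equation}
These are linear relations satisfied by the restriction of every $\omega$ to $2E(x)$. By our assumption, at a general $x$ we have $\partial_1u_\lambda\ne0$ for all the nonconstant sheets, with at most one exception. So the matrix $(\partial_1u_\lambda\,\partial_iu_\lambda)_{i\ge2,\lambda}$ has rank at least $n-2$, and at least $n-2$ of the relations \eqref{second} are independent. By Riemann-Roch,
\[
\cO_D(2E(x))\in W^{n-2}_{2\nu}(D).
\]
The divisors $E(x)$ move in a family of dimension $n$ and satisfy $h^0(E(x))=1$. Hence this locus has dimension at least $n$. On the other hand
\[
\tg-2\nu+n-2\ge\tg-n-2m-2>0,
\]
so \eqref{martens} gives $n\le 2\nu-2(n-2)\le 2m+4$. This contradiction proves the claim.

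Thus there is exactly one sheet with $\sigma_\lambda=\{1\}$. It is a component of $\Sigma$ of degree one over $U$, so it has the form $x\mapsto f(x_1)$ for a nonconstant morphism $f:\Gamma\lra D$. By symmetry $\Delta(x)\ge f(x_1)+\dots+f(x_n)$ for general $x$, and \eqref{residual} follows by semicontinuity.
\end{proof}

\section{Global Torelli: recovering the curve}

In this section we prove Theorem \ref{main_curve} in the following more precise form, which will be needed in section $4$. We use the notation of \ref{setup}, with a prime for the objects attached to $D'$. Note that $A$ and $m$ are the same for both curves.

\begin{thm}\label{precise}
Let $D$ and $D'$ be curves of genus $\tg\ge 5m+8$, and let $\iota:P\hookrightarrow JD$ and $\iota':P\hookrightarrow JD'$ be embeddings inducing the same polarization $\Xi$. Then $D\cong D'$. Moreover, for a suitable identification of $D'$ with $D$ and a suitable sign $\varepsilon$,
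\[
(\varepsilon a'-a)(JD)\subset a(B_1),
\]
where $B_1\supset B$ is an abelian subvariety of $JD$ having a translate contained in $W_m(D)$.
\end{thm}

It is enough to prove this when $\gon(D')\le\gon(D)$. Indeed, the first assertion is symmetric, and once it is known the two gonalities are equal. We fix a rational function $\varphi$ on $D'$ of degree $k=\gon(D')$, with divisor of poles $F$. By Lemma \ref{translate} we have $k\le 2m$, and there is a coset of $B'$ contained in $W_m(D')$. Let $\Omega$ be the dense open subset of this coset formed by the bundles $N$ such that $N$ and $N(F)$ are both $B'$-minimal.

The spaces $V'$ and $V$ are both identified with $H^0(A,\Omega_A^1)$. We denote by
\[
\tau:V'\lra V
\]
the resulting isomorphism. We also write $\xi_u$ for the image in $T_0A$ of the vector attached to $u\in D$. Then, for every $B'$-minimal $L'\in\Pic^{\tg-1}(D')$,
\begin{equation}\label{mixed}
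Q_{L'}(\xi_u)(s,t)=\tau(st)(u).
\end{equation}

Let $\cL=\cL_{L'}$. Proposition \ref{intrinsic} for $D$, together with \eqref{rankone}, gives $\kappa(\cL,\xi_u)\ge h(\cL)-1$. The same proposition for $D'$ then shows that $Q_{L'}(\xi_u)$ has rank at most one, for all $u\in D$. In other words,
\begin{equation}\label{quadrics}
\tau(s_1t_1)\,\tau(s_2t_2)=\tau(s_1t_2)\,\tau(s_2t_1)
\end{equation}
for all $s_1,s_2\in H^0(L')$ and $t_1,t_2\in H^0(\omega_{D'}\otimes L'^{-1})$. So these quadrics of rank at most $4$, which contain the canonical curve of $D'$ as in \cite{am}, also contain that of $D$. We use them to transport $\varphi$ to $D$.

\begin{lem}\label{transfer}
There is a nonconstant rational function $\psi$ on $D$ such that
\[
\tau(\varphi\,\omega)=\psi\,\tau(\omega)
\]
for all $N\in\Omega$, all $Z\in|N|$ and all $\omega\in H^0(\omega_{D'}(-Z-F))$.
\end{lem}

\begin{proof}
Fix $N$ and $Z$. The forms $\omega$ and $\varphi\omega$ belong to $H^0(\omega_{D'}(-Z))$, which is contained in $V'$ by Lemma \ref{minimal} a). Put $\ell=\tg-1-m-k\ge0$. By Riemann-Roch, $H^0(\omega_{D'}(-Z-F))$ has dimension
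\[
p=h^0(Z+F)+\ell\ge\ell+2.
\]
Choose general points $y_1,\ldots,y_p\in D'$ and a basis $\omega_1,\ldots,\omega_p$ of this space such that $\omega_i$ vanishes at all these points except $y_i$. Given $i\ne i'$, let $\Delta$ be the sum of $\ell$ of the points, different from $y_i$ and $y_{i'}$. By Lemma \ref{minimal} b) the bundle $L'=\cO_{D'}(Z+F+\Delta)$ is $B'$-minimal. We apply \eqref{quadrics} to the sections $1,\varphi$ and $\omega_i,\omega_{i'}$, and we find that
\[
\psi_Z:=\tau(\varphi\,\omega_i)/\tau(\omega_i)
\]
does not depend on $i$. By linearity $\tau(\varphi\,\omega)=\psi_Z\,\tau(\omega)$ for all $\omega\in H^0(\omega_{D'}(-Z-F))$.

If $Z_1$ and $Z_2$ are two such divisors, then $\deg(Z_1+Z_2+F)\le 4m<\tg$. So there is a nonzero form vanishing on $Z_1+Z_2+F$, and $\psi_{Z_1}=\psi_{Z_2}$. Finally, if this function were a constant $z$, we would have $\tau((\varphi-z)\omega_1)=0$, contrary to the injectivity of $\tau$.
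\end{proof}

\begin{prop}\label{containment}
There exist an integer $n$ with $2m+5\le n\le\tg-2m-3$, a sign $\varepsilon$ and a bundle $M\in\Pic^{n+m}(D)$ such that $h^0(M\otimes M')>0$ for every $M'\in JD$ with
\[
a(M')\in\varepsilon\,\big(\alpha'(D')+\dots+\alpha'(D')\big)\qquad(n\text{ summands}).
\]
\end{prop}

\begin{proof}
Let $j$ be the least positive integer with $jk\ge m+2$. If $j=1$, then $jk\le 2m$. If $j>1$, then $k\le (j-1)k\le m+1$. In both cases $jk\le 2m+2$. Since $\tg\ge5m+8$, the integer
\[
n:=\tg-1-m-jk
\]
lies in the required range.

Let $\Delta$ be any effective divisor of degree $n$ on $D'$. The bundles $N(jF+\Delta)$, with $N\in\Omega$, lie over a single line bundle $\cL_\Delta$ on $P$. Take $z_1,\ldots,z_j\in\mathbb C$ and let $\xi$ be in the span of the $\xi_u$ with $u\in R=\psi^{-1}\{z_1,\ldots,z_j\}$. We claim that
\begin{equation}\label{positive}
\kappa(\cL_\Delta,\xi)\ge1.
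\end{equation}

A general bundle $L'$ over $\cL_\Delta$ is $B'$-minimal and has the form $\cO_{D'}(Z+jF+\Delta)$, with $Z$ as in Lemma \ref{transfer}. It has the nonzero section $s=\prod_i(\varphi-z_i)$. If $\omega\in H^0(\omega_{D'}(-Z-jF-\Delta))$, then Lemma \ref{transfer} applies to each of the forms $\omega,\varphi\omega,\ldots,\varphi^{j-1}\omega$. Therefore
\[
\tau(s\,\omega)=\prod_{i=1}^j(\psi-z_i)\cdot\tau(\omega).
\]
As $\tau(\omega)$ is holomorphic, this form vanishes on $R$. By \eqref{mixed}, $s$ is in the kernel of $Q_{L'}(\xi)$. Degeneracy is a closed condition on the set of $B'$-minimal bundles over $\cL_\Delta$, so it holds for all of them. Now \eqref{positive} follows from Proposition \ref{intrinsic}.

We read \eqref{positive} on the curve $D$. Put $H=\psi^*\cO_{\PP^1}(1)$. By Proposition \ref{intrinsic} and Lemma \ref{matroid}, every $B$-minimal $L$ over $\cL_\Delta$ satisfies
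\begin{equation}\label{alternative}
h^0(L\otimes H^{-j})>0\qquad\text{or}\qquad h^0(\omega_D\otimes L^{-1}\otimes H^{-j})>0.
\end{equation}
By semicontinuity the same holds for every $L$ over $\cL_\Delta$. Choose $L_0\in\Pic^{\tg-1}(D)$ over $\cL_{nx_0'}$. By \eqref{equivariance}, the bundles on $D$ lying over some $\cL_\Delta$ form the variety
\[
L_0\otimes a^{-1}\big(\alpha'(D')+\dots+\alpha'(D')\big),
\]
which is irreducible because $a$ is smooth with connected fibers. Hence one of the two conditions in \eqref{alternative} holds on the whole of it. In the first case we take $\varepsilon=1$ and $M_0=L_0\otimes H^{-j}$. In the second case we take $\varepsilon=-1$ and $M_0=\omega_D\otimes L_0^{-1}\otimes H^{-j}$. Since $\deg\psi\ge\gon(D)\ge k$, we have
\[
\deg M_0=\tg-1-j\deg\psi\le n+m.
\]
We obtain $M$ by adding an effective divisor to $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
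Let $n$, $\varepsilon$ and $M$ be as in Proposition \ref{containment}. Let $\Gamma$ be a connected component of the fiber product of $\varepsilon\alpha':D'\lra A$ and $\lambda_\Xi:P\lra A$. We get an \'etale covering $f':\Gamma\lra D'$ and a morphism $\gamma:\Gamma\lra P\subset JD$ such that
\[
a\circ\gamma=\varepsilon\,\alpha'\circ f'.
\]
The image of $\gamma$ generates $P$, and $\dim P=\tg-g\ge\tg-m\ge n$. So Proposition \ref{sums} applies to $\gamma$ and $M\otimes b$, for every $b\in B$. There are only finitely many nonconstant morphisms $\Gamma\lra D$, and for each of them \eqref{residual} is a closed condition on $b$. As $B$ is irreducible, a single morphism $f$ works for all the bundles $M\otimes b$.

Let $B_0$ be the abelian subvariety generated by the image of
\[
\Gamma\lra JD,\qquad x\mapsto\gamma(x)(x_0-f(x)),
\]
with $B_0=0$ if this map is constant. The sum of $n$ copies of the image has dimension $\min(n,\dim B_0)$. By \eqref{residual} a translate of this sum lies in $W_m(D)$, and $m<n$. Hence $\dim B_0\le m$ and the sum is a coset of $B_0$. Letting $b$ vary, we see that $B_1:=B+B_0$ has a translate contained in $W_m(D)$.

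Put $\bar A=A/a(B_1)$, and let $\bar\alpha$ and $\bar\alpha'$ be the induced maps from $D$ and $D'$ to $\bar A$. By the definition of $B_0$, the map $\varepsilon\bar\alpha'\circ f'-\bar\alpha\circ f$ is constant. So, up to a translation, $\bar\alpha$ and $\varepsilon\bar\alpha'$ have the same image $Y$. This curve generates $\bar A$, so its geometric genus is at least
\[
\dim\bar A\ge\tg-g-m\ge\tg-2m>\frac{\tg+1}{2}.
\]
By the Riemann-Hurwitz formula both $D$ and $D'$ map birationally onto $Y$. This identifies $D'$ with $D$ in such a way that $\varepsilon\bar\alpha'-\bar\alpha$ is constant. Equivalently, $\varepsilon a'-a$ takes values in $a(B_1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_etale}]
For any covering of degree $d$ we have $B=\pi^*JC$, and the pull-back of $\theta$ to $JC$ is $d\theta_C$. In particular $e$ divides $d$. If $\pi$ factors through $C_4$, then $4^{2g}$ divides $d$ and $\pi^*$ vanishes on $JC[4]$. So $\pi^*$ is $4$ times an isogeny $JC\lra B$, which pulls $\theta$ back to $\frac d{16}\theta_C$. Hence $e$ divides $\frac d{16}$. Since $g\ge2$ and $d\ge256$,
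\[
g(D)-5eg\ge d(g-1)+1-\frac{5dg}{16}=\frac{d\,(11g-16)}{16}+1\ge8.
\]
By Theorem \ref{main_curve}, all the coverings in the fiber have covering curve $D$. The fiber is finite because, by the theorem of de Franchis and Severi, $D$ has only finitely many morphisms onto curves of genus at least $2$, up to isomorphism.
\end{proof}

\section{The Prym map on primitive coverings}

\subsection{Recovering the covering}

Let $\pi:D\lra C$ be a primitive covering with $r\ge(8g+2)d+14$. We take $P=P(\pi)$, so that $B=\pi^*JC$ and $m\le dg$. By the Riemann-Hurwitz formula
\[
\tg=d(g-1)+1+\frac r2\ge 5dg+8.
\]
Assume that $\pi'\in\cR_{g,d,r}$ has the same polarized Prym variety. By Theorem \ref{precise} we may assume that $D'=D$ and, replacing $\iota'$ by $\varepsilon\iota'$, that $\varepsilon=1$. Our aim is to prove that
\[
v:=a'-a:JD\lra A
\]
is zero. We endow $T_0JD$ and $T_0P=T_0A$ with the Hermitian norms given by $\theta$ and $\Xi$, and we denote homomorphisms and their differentials by the same letter. The maps $\iota$ and $\iota'$ are isometric embeddings, and $a$ and $a'$ are their adjoints. Hence
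\begin{equation}\label{norm}
\|v(w)\|\le2\|w\|\qquad\text{for all } w\in T_0JD.
\end{equation}

Assume that $A_1:=v(JD)$ has dimension $q>0$. We replace $B_1$ by its abelian subvariety $a^{-1}(A_1)$. There is still a bundle $N\in\Pic^m(D)$ with $h^0(N\otimes b)>0$ for all $b\in B_1$. Let $\cN$ be the Poincar\'e bundle on $D\times B_1$ which parametrizes the $N\otimes b$ and is trivial on $\{x_0\}\times B_1$, and put
\[
\cE:=(\pi\times\mathrm{id})_*\cN .
\]
If $y\in C$ is not a branch point, then
\begin{equation}\label{splitting}
\cE|_{\{y\}\times B_1}=\bigoplus_{x\in\pi^{-1}(y)}\cN_x,\qquad\cN_x:=\cN|_{\{x\}\times B_1}\in\Pic^0(B_1).
\end{equation}

The Harder-Narasimhan filtration of $\cE$ on the generic fiber of $C\times B_1\lra B_1$ extends to a filtration by saturated subsheaves
\[
0=\cF_0\subset\cF_1\subset\dots\subset\cF_l=\cE.
\]
These are subbundles outside a set of codimension at least $2$, and they induce the Harder-Narasimhan filtration of $\pi_*(N\otimes b)$ for general $b$. Let $\mu_1>\dots>\mu_l$ be its slopes and put $\delta_i=\mu_i-\mu_{i+1}$. The bundle $\pi_*(N\otimes b)$ has a section, so $\mu_1\ge0$. Its degree is $m-\frac r2$, so $\mu_l\le g-\frac r{2d}$. Therefore
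\begin{equation}\label{spread}
\sum_{i=1}^{l-1}\delta_i\ge\frac r{2d}-g>3g+1\ge4.
\end{equation}

For $0<i<l$, let $\eta_i\in\NS(B_1)$ be the class of $(\det\cF_i)^{-1}$ on $\{y\}\times B_1$. For general $y$, the restriction of $\det\cF_i$ has a nonzero map to an exterior power of \eqref{splitting}. So $\eta_i$ is the class of an effective divisor, and its Hermitian form, which we write $w\mapsto\eta_i(w)$, is positive semidefinite.

\begin{lem}\label{bogomolov}
For all $w\in T_0B_1$ we have $\sum_i\delta_i\,\eta_i(w)\le\|a(w)\|^2$.
\end{lem}

\begin{proof}
The map $\frac1d\pi^*\circ\Nm_\pi$ is the orthogonal projector onto $T_0B$. So $\|a(w)\|^2$ is the Hermitian form of $\theta-\frac1d\Nm_\pi^*\theta_C$. A nef class on an abelian variety is positive semidefinite. Thus it is enough to prove that
\begin{equation}\label{oncurves}
\sum_i\delta_i\,(\eta_i\cdot Y)\le\Big(\theta-\frac1d\Nm_\pi^*\theta_C\Big)\cdot Y
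\end{equation}
for every smooth irreducible projective curve $Y$ mapping to $B_1$.

After a general translation of this map, the $\cF_i$ pull back to subbundles of $\cE_Y:=\cE|_{C\times Y}$ outside a finite set. We extend them to saturated subsheaves. The successive quotients $G_i$ are torsion free, of rank $\rho_i$, and semistable on the general fiber of $C\times Y\lra Y$. The relative Bogomolov inequality (\cite[Theorem 2.2.1]{mo}) states that such a sheaf satisfies $2\rho_ic_2(G_i)\ge(\rho_i-1)c_1(G_i)^2$, that is,
\[
\ch_2(G_i)\le\frac{c_1(G_i)^2}{2\rho_i}.
\]
We use the K\"unneth decomposition to write
\[
\frac{c_1(G_i)}{\rho_i}=\mu_i\,[\{y\}\times Y]+\nu_i\,[C\times\{t\}]+\zeta_i,\qquad\zeta_i\in H^1(C)\otimes H^1(Y),
\]
and we put $\zeta=\sum_i\rho_i\zeta_i$. By the Hodge index theorem the intersection form is negative definite on the span of the $\zeta_i$. Hence $\sum_i\rho_i\zeta_i^2\le\zeta^2/d$, and
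\begin{equation}\label{chern}
\ch_2(\cE_Y)\le\sum_i\rho_i\mu_i\nu_i+\frac{\zeta^2}{2d}.
\end{equation}

We compute the three terms. The bundle $\cN$ has degree zero on $\{x\}\times Y$, so Grothendieck-Riemann-Roch and the formula for the class of the Poincar\'e bundle (\cite[Chapter VIII, Section 2]{acgh}) give
\[
\ch_2(\cE_Y)=\tfrac12\,c_1(\cN|_{D\times Y})^2=-\theta\cdot Y.
\]
The family $\det\cE_Y$ is classified, up to a translation, by the composition of $Y\lra JD$ with $\Nm_\pi$. So the same formula gives $\zeta^2=-2\,\Nm_\pi^*\theta_C\cdot Y$. Finally, $\rho_1\nu_1+\dots+\rho_i\nu_i$ equals $-\eta_i\cdot Y$ for $i<l$ and vanishes for $i=l$. Summing by parts,
\[
\sum_i\rho_i\mu_i\nu_i=-\sum_i\delta_i\,(\eta_i\cdot Y).
\]
Now \eqref{chern} is exactly \eqref{oncurves}.
\end{proof}

In particular $T_0B$ is in the kernel of every $\eta_i$. Since $B$ is connected, $\eta_i$ is the pull-back of an integral class $\bar\eta_i$ on $A_1=B_1/B$.

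\begin{lem}\label{ample}
The classes $\bar\eta_i$ are ample.
\end{lem}

\begin{proof}
Otherwise $\eta_i$ vanishes on an abelian subvariety $B_2$ with $B\subsetneq B_2\subset B_1$. Consider
\[
\beta:D\lra B_2^\vee,\qquad x\mapsto\cN_x|_{B_2}.
\]
Up to sign, this is the Abel-Jacobi map followed by the quotient of $JD$ by the complement of $B_2$. That complement is contained in $P$, so $\pi$ factors through the normalization of $\beta(D)$. This curve is not $C$, because $\beta(D)$ generates an abelian variety of dimension greater than $g$. As $\pi$ is primitive, $\beta$ is birational onto its image. So, for general $y$, the $d$ bundles $\cN_x|_{B_2}$ with $x\in\pi^{-1}(y)$ are pairwise non-isomorphic.

Let $X$ be a general coset of $B_2$ in $\{y\}\times B_1$. Outside a subset of codimension at least $2$, $\cF_i|_X$ is a subbundle of $\bigoplus_x\cN_x|_X$, and its determinant is numerically trivial. Choose $I\subsetneq\pi^{-1}(y)$ such that the projection
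\[
\cF_i|_X\lra\bigoplus_{x\in I}\cN_x|_X
\]
is generically an isomorphism. Its determinant is a nonzero section of a numerically trivial line bundle, so the projection is an isomorphism in codimension one. For $x'\notin I$, the projection of $\cF_i|_X$ to $\cN_{x'}|_X$ therefore extends to a map $\bigoplus_{x\in I}\cN_x|_X\lra\cN_{x'}|_X$. This map is zero, since there are no nonzero maps between distinct elements of $\Pic^0(X)$.

So for general $(y,b)$ the natural map $\pi^*(\cF_i|_{C\times\{b\}})\lra N\otimes b$ vanishes at some point of $\pi^{-1}(y)$. As $D$ is irreducible, it vanishes identically. This is impossible, because it is adjoint to the inclusion of a nonzero subsheaf of $\pi_*(N\otimes b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_primitive}]
Assume that $q>0$. By Lemma \ref{ample}, each class $v^*\bar\eta_i\in\NS(JD)$ is positive semidefinite of rank $q$. The product of its nonzero eigenvalues is a positive integer (see \ref{setup}). By the inequality of arithmetic and geometric means, its trace is at least $q$. On the other hand, Lemma \ref{bogomolov} and \eqref{norm} give
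\[
\sum_i\delta_i\,(v^*\bar\eta_i)(w)\le\|v(w)\|^2\le4\|w\|^2 .
\]
The form on the left has rank $q$, so its trace is at most $4q$. Hence $\sum_i\delta_i\le4$, which contradicts \eqref{spread}.

Therefore $a=a'$, and $P(\pi)=P(\pi')=P$ as subvarieties of $JD$. Let $Y$ be the image of $D$ in $JD/P$. The norm map induces an isogeny $JD/P\lra JC$, so $Y$ is an \'etale covering of $C$ through which $\pi$ factors. In the same way $\pi'$ factors through $Y$. Since $\pi$ is primitive and ramified, $Y=C$. Thus $\pi'$ factors through $\pi$. The two coverings have the same degree, so they are isomorphic.
\end{proof}

\subsection{Imprimitive coverings}

We finish by showing that, without primitivity, no lower bound on $r$ implies the injectivity of the Prym map.

\begin{prop}\label{example}
There is an integer $d$ such that $\cP_{1,d,r}$ is not injective for any even $r\ge18$.
\end{prop}

\begin{proof}
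Let $D_0$ be a curve of genus $2$ whose Jacobian is isogenous to the square of an elliptic curve. Choose an elliptic curve $E\subset JD_0$, with complement $E'$, an isogeny $\phi:E\lra E'$ and a positive integer $\nu$ which kills $E\cap E'$. We define
\[
\iota_\pm:E\lra JD_0,\qquad x\mapsto x\pm\nu\,\phi(x).
\]
If $\iota_\pm(x)=0$, then $x\in E\cap E'$, so $\nu x=0$ and $x=\mp\phi(\nu x)=0$. Thus $\iota_+$ and $\iota_-$ are embeddings. They agree on $E[2]$, and their images $E_+$ and $E_-$ have different tangent lines. Since $E$ and $E'$ are orthogonal, they induce on $E$ polarizations of the same degree $d_0$. The maps $D_0\lra JD_0/E_\pm$ are coverings of degree $d_0$.

Let $f:D\lra D_0$ be a double covering with general branch divisor and with $g(D)=\frac r2+1\ge10$. The compositions $\pi_\pm:D\lra JD_0/E_\pm$ belong to $\cR_{1,2d_0,r}$, and we have isogenies
\[
P(f)\times E\lra P(\pi_\pm),\qquad(p,x)\mapsto p+f^*\iota_\pm(x).
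\]
They induce the same product polarization on $P(f)\times E$. They also have the same kernel, namely $\{(-f^*\iota_\pm(x),x)\mid x\in E[2]\}$. Hence the two polarized Prym varieties are isomorphic.

By the Castelnuovo-Severi inequality, $f$ is the only double covering of a curve of genus $2$ by $D$. Every automorphism of $D$ therefore descends to $D_0$ and preserves the branch divisor. As this divisor is general, the only nontrivial automorphism of $D$ is the covering involution, which preserves $P(\pi_+)$. But $P(\pi_+)\ne P(\pi_-)$ in $JD$, because their images under $\Nm_f$ are $E_+$ and $E_-$. So $\pi_+$ and $\pi_-$ are not isomorphic.
\end{proof}

\end{document}
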